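\documentclass[prd,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scri}{\mathcal{I}^-}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Dynamical Surface Gravity for Black Holes without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a dynamical surface gravity for future marginally trapped surfaces of arbitrary shape in asymptotically flat spacetimes. No symmetry, slicing or field equation is used. The definition is covariant and causal, vanishes precisely on extremal surfaces, and equals the Killing surface gravity of stationary black holes, including rotating and ``dirty'' ones. To our knowledge, vanishing at extremality and the general Killing limit have previously been combined only in spherical symmetry. The normalization comes from a time function obtained by averaging light cone cuts of past null infinity, which we prove to be continuously differentiable in spite of caustics. The surface gravity is then a weighted principal eigenvalue of the stability operator. Finally, we treat analytically a black hole surrounded by outgoing radiation. There the new definition approaches equilibrium as the inverse of the advanced time, whereas the Visser and null definitions in Painlev\'e-Gullstrand time do so only as its inverse square root.
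\end{abstract}

\maketitle

\section{Introduction}

The surface gravity of a stationary black hole is defined through a Killing vector that is null on the horizon and normalized at infinity. A black hole that is forming or accreting has no such vector. Its horizon can still be described by marginally trapped surfaces \cite{hayward94,bf07}, but many inequivalent surface gravities have been attached to them \cite{ny}.

Pielahn, Kunstatter and Nielsen \cite{pkn} compared five such definitions in spherical symmetry against four criteria:
\begin{enumerate}
\item covariance;
\item vanishing on extremal horizons;
\item locality, meaning insensitivity to matter outside the horizon;
\item agreement with the Killing definition for all asymptotically flat black holes to which the latter applies.
\end{enumerate}
Exterior matter redshifts the Killing value, so 3 and 4 exclude each other. Of the five, only their ``null'' definition met the three criteria 1, 2 and 4. It is the expression of Collins \cite{collins} with the outgoing null normal scaled by Painlev\'e-Gullstrand (PG) time. It therefore needs round spheres and flat slices, and it says nothing about rotating black holes.

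Several definitions dispense with spherical symmetry. Those of Hayward \cite{hayward94}, Mukohyama and Hayward \cite{mh}, Senovilla and Torres \cite{st,torres}, and Ashtekar, Paraizo and Shu \cite{aps} use only the geometry near the horizon, so they cannot meet criterion 4. Zimmerman, Lewis and Pfeiffer \cite{zlp} do normalize at infinity, but they rely on the approximate helical symmetry of a binary simulation. We know of no earlier definition that meets criteria 1, 2 and 4 without symmetry. The purpose of this paper is to give one.

Two problems have to be solved. First, a normalization must be carried from infinity to the horizon. Fodor {\it et al.} \cite{fodor} did this along ingoing radial light rays. Without symmetry the rays normal to a horizon section need not come from infinity. Those that do generally carry angular momentum, so that their energy gives the wrong scale for the generator of a rotating horizon. We use instead the last ray to reach a given point from each direction at infinity. We show that this ray is unique for almost every direction, and that the angular momentum of these rays averages to zero exactly.

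Second, on a non-spherical surface the Collins expression is a function, and it depends on the scaling of the ingoing null normal. We show that exactly one scaling makes it constant. This constant is our surface gravity.

Section II gives the definition and states the main theorem. Section III proves that the definition is well posed and covariant. The Killing limit is established in Section IV and extremality is treated in Section V. Section VI computes the approach to equilibrium in the presence of outgoing radiation, and Section VII summarizes. We set $G=c=1$.

\section{Definitions of Dynamical Surface Gravity}

\subsection{Stationary Spacetimes: The Killing Definition}

The horizon of a stationary black hole is generated by $\xi=t+\Omega_H\phi$. Here $t$ is the stationary Killing vector, of unit norm at infinity, and $\phi$ is a commuting axial Killing vector, needed only if $\Omega_H\neq0$. On the horizon,
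\be
\xi^\mu\nabla_\mu\xi^\nu=\kappa_{Killing}\,\xi^\nu .
\ee
We allow arbitrary matter in the exterior, so that ``dirty'' black holes \cite{visser} are included.

\subsection{Null Normals and the Collins Ratio}

Throughout, $S$ is a closed connected spacelike two-surface in a smooth four-dimensional spacetime. Its future null normals are $l$ (outgoing) and $n$ (ingoing), with $l^\mu n_\mu=-1$. As in \cite{pkn}, $S$ is future marginally trapped:
\be
\theta_l=0,\qquad \theta_n<0 .
\ee
Let $\delta_X$ denote the variation under a displacement of $S$ along $X$. For any function $\psi$ on $S$, Eqs.~(2.23) and (2.24) of \cite{bf07} give
\begin{align}
\delta_{\psi n}\theta_l&=-\LL\psi, \label{eq:varn}\\
\delta_{\psi l}\theta_l&=-\psi\,\Phi,\qquad \Phi\equiv|\sigma^{(l)}|^2+G_{\mu\nu}l^\mu l^\nu, \label{eq:varl}\\
\delta_l\theta_n&=-\kappa_l\theta_n-\LL^\dagger 1,\qquad \kappa_l\equiv-n_\nu l^\mu\nabla_\mu l^\nu . \label{eq:varcross}
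\end{align}
Here $\sigma^{(l)}$ is the shear of $l$, and $\LL^\dagger$ is the formal adjoint of the stability operator
\be
\LL\psi=-\Delta\psi+2s^aD_a\psi+\left(\tfrac12\mathcal R-G_{\mu\nu}l^\mu n^\nu+D_as^a-s_as^a\right)\psi .
\ee
The derivative $D$, Laplacian $\Delta$ and scalar curvature $\mathcal R$ are those of the induced metric $q$, and $s_a=-n_\nu\nabla_al^\nu$. These are geometric identities.

Given a time function $T$ with timelike gradient and an ingoing null normal $N=\psi n$, $\psi>0$, we call
\be
C[N]\equiv\frac{\delta_N\theta_l}{\theta_N\,l^\mu\nabla_\mu T}=\frac{\LL\psi}{w\psi},\qquad w\equiv-\theta_n\,l^\mu\nabla_\mu T>0,
\label{eq:collins}
\ee
the Collins ratio. It does not depend on the scaling of $l$, because $\theta_l=0$. In spherical symmetry, with $T$ the PG time, it is the $\kappa_{null}$ of \cite{pkn}.

\subsection{A Time Function from Light Cone Cuts}

We make three assumptions about the spacetime $(\MM,g)$.

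\begin{itemize}
\item[(A1)] $\MM$ is globally hyperbolic.
\item[(A2)] $\MM$ has a smooth past null infinity. That is, $\tilde g=\Omega^2g$ extends smoothly to a null past boundary $\scri$, with Bondi coordinates $(v,\omega)\in(v_0,\infty)\times S^2$ in a given asymptotic rest frame, where $v_0\geq-\infty$.
\end{itemize}
Any normalization at infinity presupposes a rest frame. In a stationary spacetime we always use that of $t$. Once the frame is fixed, the coordinates are unique up to rotations and supertranslations $v\to v+\alpha(\omega)$. We allow $v_0$ to be finite so that $\MM$ may be a causally convex part of a larger spacetime, such as the domain of dependence of a slice that crosses the horizon.

Write $y\ll x$ (respectively $y\leq x$) if a future timelike (respectively causal) curve runs from $y$ to $x$ in $\MM\cup\scri$, and set
\be
Z(x,\omega)\equiv\sup\{v:\ (v,\omega)\ll x\}.
\ee
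This is the latest time at which a signal can be sent to $x$ from the direction $\omega$. It is the outermost branch of the light cone cut of Kozameh and Newman \cite{kn}. The last assumption says that this cut is complete.

\begin{itemize}
\item[(A3)] For each $x$ in some open neighbourhood $U$ of $S$, the function $Z(x,\cdot)$ takes values in a compact subinterval of $(v_0,\infty)$.
\end{itemize}
Lemma \ref{lem:tube} derives (A3) from the existence of a distant timelike world tube. With $\langle\,\cdot\,\rangle$ denoting the average over the unit sphere of directions $\omega$, we define
\be
T(x)\equiv\langle Z(x,\cdot)\rangle .
\label{eq:T}
\ee
In Minkowski space $Z=t+\vec x\cdot\vec\omega$, so $T$ is inertial time.

\subsection{The New Definition}

Using (\ref{eq:T}) in (\ref{eq:collins}), we define
\be
\kappa_*[S]\equiv\sup_N\,\min_S\,C[N],
\label{eq:def}
\ee
where $N$ runs over the smooth future ingoing null normals of $S$. Following \cite{bf08,pkn}, $S$ is called extremal if $\delta_N\theta_l=0$ on $S$ for some such $N$. It is called outer if $\delta_N\theta_l<0$ for some $N$, and inner if $\delta_N\theta_l>0$ for some $N$ \cite{hayward94}.

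\begin{theorem}
Assume (A1)--(A3). Then $T$ is $C^1$ on $U$ with timelike gradient, $\kappa_*[S]$ is finite, and the following hold.
\begin{itemize}
\item[(a)] $\kappa_*[S]$ is determined by $S$, the asymptotic rest frame, and the metric in an arbitrarily small neighbourhood of the causal past of $S$. It is invariant under rotations and supertranslations.
\item[(b)] Up to a constant factor, exactly one ingoing null normal of Sobolev class $W^{2,p}$, $p>2$, makes the Collins ratio constant. That constant is $\kappa_*$. It is the only number that lies in the range of $C[N]$ for every smooth $N$.
\item[(c)] If $S$ is a section of the Killing horizon of a stationary black hole, then $\kappa_*$ is an average of $\kappa_{Killing}$ over $S$ with positive weight. Whenever the zeroth law holds, $\kappa_*=\kappa_{Killing}$.
\item[(d)] $\kappa_*$ is zero, positive or negative if and only if $S$ is extremal, outer or inner, respectively.
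\item[(e)] If $S$ is stable in a spacelike slice and $G_{\mu\nu}l^\mu l^\nu\geq0$, then $\kappa_*\geq0$. The inequality is strict unless the flux $\Phi$ vanishes identically on $S$.
\end{itemize}
\end{theorem}

Parts (a), (d) and (c) are criteria 1, 2 and 4. By \cite{pkn}, criterion 3 cannot be added to them.

\section{Existence and Covariance}

\subsection{Last Rays}

For local arguments we extend $\tilde g$ smoothly a little way across $\scri$. The extension plays no role, because future timelike vectors on $\scri$ point into $\MM$. We use two standard facts \cite{oneill}. The relation $\ll$ is open, and a causal curve that is not an unbroken null geodesic can be deformed to a timelike curve with the same endpoints.

It follows that a future causal curve in $\MM$ cannot reach $\scri$, since a timelike curve could then do so too. It also follows, on prefixing a segment of a generator of $\scri$, that
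\be
(v,\omega)\leq x\quad\Longrightarrow\quad (v',\omega)\ll x\ \text{ for all } v'<v\quad\Longrightarrow\quad v\leq Z(x,\omega).
\label{eq:push}
\ee
The function $Z$ is lower semicontinuous, because $\ll$ is open, and it does not decrease when $x$ moves to the future.

Extend $v$ and $\omega$ into $\MM$ by holding them fixed along the null geodesics that leave the cuts $v=\text{const}$ orthogonally. Let $\rho$ be a $\tilde g$-affine parameter on these geodesics, vanishing on $\scri$. For $v$ in a compact interval and small $\epsilon$, this gives coordinates on a \emph{collar} $0\leq\rho\leq\epsilon$. The gradient of $v$ is null, so $v$ does not decrease along future causal curves in the collar.

\begin{lemma}\label{lem:tube}
Suppose that a closed collar of fixed width $\epsilon$ exists for all $v\geq v_1$. Suppose also that, for some $c>0$, on the tube $\rho=\epsilon$ we have $g(\partial_v+X,\partial_v+X)\leq-c^2$ for every angular vector $X$ of round norm at most $c$. Then the condition in (A3) holds at every $x$ outside the collar that lies in the chronological future of a point of the tube with $v>v_1+\pi/c$.
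\end{lemma}

\begin{proof}
Starting from $(v_1,\omega)\in\scri$, one can follow $\partial_\rho$ to the tube and then move along the tube with angular speed at most $c$. In this way one reaches any of its points with $v>v_1+\pi/c$. Hence $Z(x,\omega)\geq v_1$ for all $\omega$.

Conversely, let $(v,\omega)\ll x$ with $v>v_1$. The connecting curve first meets the tube at some $(v',\omega')$ with $v'\geq v$. Replace its initial part by the orbit of $\partial_v$ on the tube from $(v_1,\omega')$ to $(v',\omega')$. This gives a timelike curve of proper length at least $c(v-v_1)$ from the compact sphere $\{v=v_1,\rho=\epsilon\}$ to $x$. The Lorentzian distance is finite and continuous by (A1), so $v$ is bounded independently of $\omega$.
\end{proof}

In a stationary asymptotically flat spacetime the Killing flow sweeps out such a collar. The lemma itself does not require stationarity.

A \emph{last ray} for $(x,\omega)$ is a causal curve from $(Z(x,\omega),\omega)$ to $x$. Its initial point is not in the chronological past of $x$, since $\ll$ is open. It is therefore a null geodesic, and it is transverse to $\scri$ because it is not a generator. Its momentum covector $p_\mu$ is the same for $g$ and $\tilde g$. We normalize it to unit energy at infinity, so that its pullback to $\scri$ is
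\be
-dv+j_A\,d\omega^A .
\label{eq:pullback}
\ee

\begin{lemma}\label{lem:compact}
$Z$ is continuous on $U\times S^2$, and every $(x,\omega)$ in this set has a last ray. If $(x_k,\omega_k)\to(x,\omega)$, then any sequence of last rays for $(x_k,\omega_k)$ has a subsequence that converges, together with its momenta, to a last ray for $(x,\omega)$.
\end{lemma}

\begin{proof}
Choose $x_-\ll x\ll x_+$ in $U$. By monotonicity and (A3) there are constants with $v_0<a<Z(x',\cdot)<b$ for all $x'$ near $x$. Take a collar over $[a,b]$ that misses $x$.

Let $\gamma_k$ be causal curves from $(v_k,\omega_k)\to(v,\omega)$ to $x_k\to x$, with $v_k>a$. If $\gamma_k$ contains the collar point $(v',\rho,\omega')$, then $(v',\omega')\leq x_k$, so $v'<b$ by (\ref{eq:push}). Since $v$ does not decrease, $\gamma_k$ must first leave the collar through the compact face $B=\{\rho=\epsilon\}$.

Up to that point its length in an auxiliary Riemannian metric is bounded uniformly in $k$. Indeed $\tilde g^{\mu\nu}\partial_\mu v\,\partial_\nu\rho<0$, so for a large constant $A$ the function $\rho+Av$ has timelike gradient on the compact collar. After that point $\gamma_k$ lies in $J^+(B)\cap J^-(x_+)$. By (A1) this set is compact and the causal curves in it have bounded length. By the Arzel\`a-Ascoli theorem, a subsequence converges to a causal curve from $(v,\omega)$ to $x$.

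Taking $x_k=x$, $\omega_k=\omega$ and $v_k\uparrow Z(x,\omega)$ gives a last ray. Taking the $\gamma_k$ to be last rays and using (\ref{eq:push}) shows that $Z$ is upper semicontinuous, hence continuous, and that the limit curve is a last ray. In this case we may also assume that the initial directions and the lengths converge. The tangents then converge, by continuous dependence of geodesics on their initial data. The limit is transverse to $\scri$, so the normalization (\ref{eq:pullback}) passes to the limit.
\end{proof}

\subsection{Differentiability of the Time Function}

Gravitational lensing produces creases in $Z$. We now show that they do not survive the average. Similar arguments are known for the cosmological time function \cite{agh}, and a similar gain of regularity occurs for volume time functions \cite{cgm}.

\begin{proposition}\label{prop:T}
Fix $x\in U$. The function $Z(x,\cdot)$ is Lipschitz. For almost every $\omega$ the last ray is unique and has $j_A=\partial Z/\partial\omega^A$. Moreover $T$ is $C^1$ on $U$, with past timelike gradient
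\be
\nabla_\mu T=-\langle p_\mu\rangle ,
\label{eq:gradT}
\ee
where $p_\mu$ is the momentum of the last ray at $x$.
\end{proposition}

\begin{proof}
We work in local coordinates. The first step is to show that, for any last ray $\gamma$ and any displacement $(\delta x,\delta\omega)$,
\be
\liminf_{\lambda\downarrow0}\frac{Z(x+\lambda\delta x,\omega+\lambda\delta\omega)-Z(x,\omega)}{\lambda}\geq-p_\mu\delta x^\mu+j_A\delta\omega^A .
\label{eq:dini}
\ee
Let $\delta v$ be any number smaller than the right hand side, and let $\tilde\tau$ be the $\tilde g$-affine parameter of $\gamma$. Choose a vector field $Y$ along $\gamma$ that equals $(\delta v,\delta\omega)$ on $\scri$ and $\delta x$ at $x$. By adding a multiple of a timelike field, with a coefficient that vanishes at both ends, we can make $p_\mu Y^\mu$ linear in $\tilde\tau$. Its initial value $-\delta v+j_A\delta\omega^A$ exceeds its final value $p_\mu\delta x^\mu$.

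Take a variation $\gamma_\lambda$ with variation field $Y$ and endpoints $(Z+\lambda\delta v,\omega+\lambda\delta\omega)$ and $x+\lambda\delta x$. Then
\be
\partial_\lambda\,\tilde g(\dot\gamma_\lambda,\dot\gamma_\lambda)\big|_{\lambda=0}=2\frac{d}{d\tilde\tau}\left(p_\mu Y^\mu\right)<0 .
\ee
For small $\lambda>0$ the curve $\gamma_\lambda$ is therefore timelike, and the quotient in (\ref{eq:dini}) is at least $\delta v$. This proves (\ref{eq:dini}).

By Lemma \ref{lem:compact}, $p$ and $j$ are locally bounded. Recall that a continuous function on an interval whose lower right derivative is everywhere at least $-A$ has all difference quotients at least $-A$. Applying this with (\ref{eq:dini}) to coordinate segments, in both directions, shows that $Z$ is locally Lipschitz.

By Rademacher's theorem, $Z(x,\cdot)$ is differentiable at almost every $\omega$. At such an $\omega$, Eq.~(\ref{eq:dini}) with $\delta x=0$ and both signs of $\delta\omega$ gives $j_A=\partial_AZ$ for every last ray. The pullback (\ref{eq:pullback}) determines the initial momentum. Indeed $d\rho$ is null on $\scri$ and its metric dual is parallel to $\partial_v$, so the null condition is linear in $p_\rho$ with nonzero coefficient. Hence the geodesic is unique, and by causality it passes through $x$ only once.

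Keep this $\omega$ and let $\eta>0$. By Lemma \ref{lem:compact} and uniqueness, all last rays for $(x',\omega)$ with $x'$ near $x$ have final momentum within $\eta$ of $p$. Applying (\ref{eq:dini}) along the segment from $x$ to $x'$, and along its reverse, we obtain
\be
|Z(x',\omega)-Z(x,\omega)+p_\mu(x'-x)^\mu|\leq\eta\,|x'-x| .
\ee
Thus $Z(\cdot,\omega)$ is differentiable at $x$ with differential $-p$. Dominated convergence shows that $T$ is differentiable at $x$ and gives (\ref{eq:gradT}).

If $x_k\to x$, then for almost every $\omega$ the last rays to $x$ and to all the $x_k$ are unique. Their momenta converge boundedly by Lemma \ref{lem:compact}, so $\nabla T$ is continuous. Finally, rays from different $\omega$ arrive at $x$ in different directions. An average of future null vectors that are not parallel is future timelike.
\end{proof}

A rotation of the Bondi coordinates leaves $T$ unchanged, and a supertranslation adds the constant $\langle\alpha\rangle$. By (\ref{eq:gradT}), the gradient of $T$ on $S$ is fixed by rays in the causal past of $S$. The other ingredients of (\ref{eq:def}) are local and geometric. This proves part (a).

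\subsection{Making the Collins Ratio Constant}

We use the following result (\cite{ams}, Lemma 4.1). On a closed connected Riemannian manifold, an operator $-\Delta+b^aD_a+c$ with smooth coefficients has a real eigenvalue with a smooth positive eigenfunction. The minimax description of this principal eigenvalue is classical \cite{pw}. Our weight $w$ is only known to be continuous, so we give the argument.

\begin{proposition}\label{prop:eig}
For $p>2$ there is a positive $\psi_*\in W^{2,p}(S)$ with
\be
\LL\psi_*=\kappa_*\,w\,\psi_* .
\label{eq:eig}
\ee
If $\psi\in W^{2,p}(S)$ is positive and not a constant multiple of $\psi_*$, then $C[\psi n]-\kappa_*$ takes both signs. Furthermore,
\be
\kappa_*=\sup_N\min_SC[N]=\inf_N\max_SC[N].
\label{eq:minimax}
\ee
\end{proposition}

\begin{proof}
Let $w_k\to w$ uniformly, with $w_k$ smooth and positive. In two dimensions $w_k^{-1}\Delta$ is the Laplacian of the metric $w_kq$. Hence there are numbers $\kappa_k$ and smooth $\psi_k>0$ with
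\be
\LL\psi_k=\kappa_kw_k\psi_k,\qquad \max\psi_k=1 .
\ee
Integration over $S$ shows that $\kappa_k$ is a weighted mean of $(\LL^\dagger1)/w_k$, so the $\kappa_k$ are bounded. The elliptic $L^p$ estimate (\cite{gt}, Theorem 9.11) then bounds $\psi_k$ in $W^{2,p}$.

Along a subsequence, $\kappa_k\to\kappa$ and $\psi_k\to\psi_*$ weakly in $W^{2,p}$ and strongly in $C^1$. The limit satisfies $\LL\psi_*=\kappa w\psi_*$, $\psi_*\geq0$ and $\max\psi_*=1$. By the strong maximum principle for $W^{2,p}$ functions (\cite{gt}, Theorem 9.6), $\psi_*>0$.

For any positive $\psi\in W^{2,p}$, the quotient $h=\psi/\psi_*$ obeys
\be
-\Delta h+2(s^a-D^a\ln\psi_*)D_ah=\left(C[\psi n]-\kappa\right)wh .
\ee
If the right hand side does not change sign, the strong maximum principle on the closed surface $S$ forces $h$ to be constant. Therefore $\min C[N]\leq\kappa\leq\max C[N]$ for every smooth $N$. On the other hand $C[\psi_kn]=\kappa_kw_k/w\to\kappa$ uniformly. Both expressions in (\ref{eq:minimax}) thus equal $\kappa$.
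\end{proof}

This proves part (b).

In spherical symmetry $T$ is spherically symmetric, and on a round marginal sphere $\psi_*$ is constant. Write $\theta_l=2l(r)/r$ and $\theta_n=2n(r)/r$, with $r$ the areal radius. On $S$ the Kodama vector is $K=-n(r)\,l$, and Hayward's surface gravity \cite{hayward98} is $\kappa_H=-n(l(r))$. Hence
\be
\kappa_*=\frac{\kappa_H}{K^\mu\nabla_\mu T}.
\label{eq:spherical}
\ee
For comparison, $\kappa_{null}=\sigma\kappa_H$, where $\sigma$ is the PG lapse \cite{pkn}. The two differ only in the clock that supplies the redshift factor.

\section{``Dirty'' and Rotating Black Holes}

\subsection{An Exact Redshift Formula}

Call a smooth vector field $\xi$ on $\MM\cup\scri$ \emph{asymptotically normalized} if on $\scri$
\be
\xi=\left(1+\beta(\omega)\right)\partial_v+R^A\partial_A,\qquad\langle\beta\rangle=0,
\label{eq:normalized}
\ee
where $R$ generates a rotation of the sphere, possibly trivial.

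The horizon generator $t+\Omega_H\phi$ has this form. Indeed, $t$ extends to $\partial_v$. The field $\phi$ extends to an asymptotic symmetry commuting with $\partial_v$, hence to a rotation plus a supertranslation. Its orbits are closed, so the supertranslation integrates to zero along each orbit and has zero mean.

Fix $x\in U$. By Proposition \ref{prop:T}, for almost every $\omega$ the last ray starts with
\be
-p_\mu\xi^\mu=1+\beta-R^A\partial_AZ .
\ee
The last term is the contribution of the angular momentum of the ray. In general it does not vanish for an individual ray. However, $R$ is divergence free and $Z(x,\cdot)$ is Lipschitz, so $\langle R^A\partial_AZ\rangle=0$.

Along the ray, with $\tau$ the physical affine parameter, $d(p_\mu\xi^\mu)/d\tau=p^\mu p^\nu\nabla_\mu\xi_\nu$. Integrating and using (\ref{eq:gradT}), we find
\be
\xi^\mu\nabla_\mu T=1+z,\qquad z\equiv-\left\langle\int p^\mu p^\nu\nabla_{(\mu}\xi_{\nu)}\,d\tau\right\rangle .
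\label{eq:redshift}
\ee
In particular, $\xi^\mu\nabla_\mu T=1$ if $\xi$ satisfies Killing's equation along the last rays.

\subsection{The Killing Limit}

For any scaling of $l$, Eq.~(\ref{eq:varcross}) gives
\be
F[l]\equiv\frac{\kappa_l+\delta_l\ln|\theta_n|}{l^\mu\nabla_\mu T}=\frac{\LL^\dagger1}{w}.
\ee
Integrating (\ref{eq:eig}) over $S$ and moving $\LL$ onto the constant function, we obtain
\be
\kappa_*=\frac{\oint_SF[l]\,w\psi_*\,dA}{\oint_Sw\psi_*\,dA}.
\label{eq:average}
\ee
So $\kappa_*$ is also an average of the inaffinity of $l$, corrected by the rate of change of $\theta_n$.

Now let $S$ be a section of the Killing horizon of $\xi$ and take $l=\xi$. Displace $S$ and its normals by the flow of $\xi$. The flow is an isometry, so $\delta_l\theta_n=0$, while $\kappa_l=\kappa_{Killing}$. By (\ref{eq:redshift}), $l^\mu\nabla_\mu T=1$. Hence $F[l]=\kappa_{Killing}$, and (\ref{eq:average}) proves part (c). The section need not be axisymmetric.

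The integration used here is the one by which Mars \cite{mars}, extending \cite{bf08}, showed that the sign of $\kappa_{Killing}$ determines the stability of a section. The weight $w$ turns that relation between signs into an equality.

\subsection{Examples and Departures from Stationarity}

For Kerr, including the extremal case, one can take $\MM$ to be the domain of dependence of an early Kerr-Schild slice, cut off just inside the horizon. The sections of constant ingoing Kerr time have \cite{st}
\be
\theta_n=-\frac{2r_+\Sigma+(M+r_+)a^2\sin^2\theta}{(r_+^2+a^2)\Sigma}<0,\qquad\Sigma=r_+^2+a^2\cos^2\theta .
\ee
On these, and on every other section with $\theta_n<0$, part (c) gives $\kappa_*=(r_+-M)/(r_+^2+a^2)$.

For a static dirty black hole with metric $-\sigma^2f\,dt^2+dr^2/f+r^2d\omega^2$ and $\sigma\to1$ at infinity, we have $K=\sigma^{-1}\partial_t$ and $\partial_tT=1$. Equation (\ref{eq:spherical}) gives the Killing value $\sigma f'/2$, in place of the local value $f'/2$.

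The proof of (c) used Killing's equation only near $S$ and along the last rays. Suppose that a spacetime is stationary to the future of a cut $v=v_2$ of $\scri$, and at rest in the chosen frame. Then $\kappa_*$ has exactly the Killing value on every future marginally trapped horizon section with $Z>v_2$, whatever happened earlier.

More generally, let $\xi$ be any asymptotically normalized field that restricts to an outgoing null normal $l$ on $S$. Equations (\ref{eq:redshift}) and (\ref{eq:average}) give
\be
\min_S\frac{\kappa_l+\delta_l\ln|\theta_n|}{1+z}\leq\kappa_*\leq\max_S\frac{\kappa_l+\delta_l\ln|\theta_n|}{1+z}.
\ee
For an approximate Killing field this bounds the departure of $\kappa_*$ from the inaffinity without solving (\ref{eq:eig}).

\section{Extremality and Horizon Formation}

If $S$ is extremal, then $C[N]=0$ for some $N$, and (\ref{eq:minimax}) gives $\kappa_*=0$. Conversely, if $\kappa_*=0$ then $\LL\psi_*=0$. By elliptic regularity $\psi_*$ is smooth, and $N=\psi_*n$ satisfies $\delta_N\theta_l=0$.

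The first expression in (\ref{eq:minimax}) is positive exactly when $C[N]>0$ for some $N$, that is, when $S$ is outer. The second is negative exactly when $S$ is inner. This proves part (d), with no restriction on how fast the horizon evolves.

Extremality should be distinguished from the first appearance of a horizon in a given slicing. In the simulations of \cite{pkn}, two of the five definitions vanished at that instant and one was negative. An outermost marginal surface in a slice is stable \cite{am}, also when it first appears. Scale the null normals so that $l-n$ is tangent to the slice. Stability means that $\delta_{\psi(l-n)}\theta_l\geq0$ for some smooth $\psi>0$ \cite{ams}. By (\ref{eq:varn}) and (\ref{eq:varl}) this reads $\LL\psi\geq\Phi\psi$, so
\be
C[\psi n]\geq\Phi/w\geq0 .
\ee
Hence $\kappa_*\geq0$. If $\kappa_*=0$, then $C[\psi n]-\kappa_*$ does not change sign. Proposition \ref{prop:eig} forces $C[\psi n]=0$, and so $\Phi=0$.

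This proves part (e) and completes the proof of the theorem. A future marginally trapped apparent horizon that forms while matter or gravitational waves are crossing it therefore starts with strictly positive surface gravity.

\section{Approach to Equilibrium}

In \cite{pkn} an outgoing pulse kept the non-local surface gravities away from the Schwarzschild value after the horizon had stopped growing, and the lapse was seen to converge unexpectedly slowly. We can find the rates analytically by modelling the pulse with the outgoing Vaidya metric
\be
ds^2=-f\,du^2-2\,du\,dr+r^2d\omega^2,\qquad f=1-\frac{2\mu(u)}{r}.
\label{eq:vaidya}
\ee
The smooth function $\mu$ decreases from $M$ for $u\leq0$ to $m>0$ for $u\geq u_1$. We continue the inner Schwarzschild region through its future horizon $r=2m$ and let $\MM$ be the future of $\scri$. Its causal structure is that of the exterior and black hole regions of Kruskal spacetime, and (A1) and (A2) hold. On the horizon $\kappa_H=1/4m$.

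Label ingoing radial rays by their Bondi time $v$, and let $\hat v$ be the advanced Eddington-Finkelstein time of the inner region. On the two edges of the pulse,
\be
v=2r+4M\ln\left(\frac r{2M}-1\right)\bigg|_{u=0},\qquad
\hat v=u_1+2r+4m\ln\left(\frac r{2m}-1\right)\bigg|_{u=u_1}.
\label{eq:edges}
\ee
Along such a ray $r$ changes by $O(1)$ across the pulse. At late times a bounded change of $\hat v$ therefore corresponds to a bounded change of $v$.

\subsection{The New Definition}

Let $x$ lie on the horizon at large $v$. Since $v$ does not decrease on causal curves, $Z(x,\cdot)\leq v$. For $c>3\sqrt3\,\pi m$, the whole sphere $r=3m$, $\hat v=\hat v(x)-c$ is in the chronological past of $x$: one travels along $r=3m$ to the direction of $x$ and then falls in radially. Hence $Z(x,\cdot)\geq v-O(1)$. The same bounds hold near $x$, which verifies (A3). By (\ref{eq:edges}), every last ray to $x$ crosses the pulse at
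\be
r=\tfrac12v+O(\ln v).
\label{eq:rcross}
\ee

Let $E=-p_u$ and $P=-p_r$, and let $J$ be the total angular momentum of the ray. The Hamiltonian is $\frac12(-2p_up_r+fp_r^2+J^2/r^2)$. Hamilton's equations and the null condition give
\be
\frac{dE}{du}=-\frac{\mu'P}{r},\qquad P=\frac{E\pm\sqrt{E^2-fJ^2/r^2}}{f},
\ee
with the upper sign for ingoing rays. Before the pulse $E=1$. After it $E$ is constant, and in order to reach the horizon the ray must be ingoing with $J\leq3\sqrt3\,mE$.

Since $0\leq P\leq2E/f$, the change of $\ln E$ within the pulse is $O(1/v)$. So $J/E$ is bounded throughout the pulse, the square root does not vanish there, and $P=2E\,[1+O(1/v)]$. Using (\ref{eq:rcross}), the final energy is
\be
E=1+\frac{4(M-m)}{v}+O\!\left(\frac{\ln v}{v^2}\right),
\ee
uniformly in $\omega$. The Kodama vector is $\partial_u$, so $K^\mu\nabla_\mu T=\langle E\rangle$, and (\ref{eq:spherical}) yields
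\be
\kappa_*=\frac1{4m}\left[1-\frac{4(M-m)}{v}+O\!\left(\frac{\ln v}{v^2}\right)\right].
\label{eq:ratenew}
\ee

\subsection{Definitions Based on PG Time}

Put $\eta=\sqrt{2\mu/r}$. The metric (\ref{eq:vaidya}) takes the PG form $-\sigma^2dt^2+(dr+\eta\sigma\,dt)^2+r^2d\omega^2$ when
\be
\sigma\,dt=du+\frac{dr}{1-\eta},
\label{eq:pg}
\ee
and we set $\sigma=1$ for $u\leq0$. Write a slice as $r=\varrho(u,t)$. Then $\partial_u\varrho=-(1-\eta)$ and $\partial_t\varrho=\sigma(1-\eta)$. Equating mixed derivatives gives
\be
\partial_u\ln\left[\sigma(1-\eta)\right]=-\frac{\eta}{2\varrho}.
\ee
For $u\geq u_1$ the right hand side of (\ref{eq:pg}) is closed, so the lapse there is a function $\sigma_{in}(t)$. Integrating across the pulse, with $\varrho_0=\varrho(0,t)$,
\be
\sigma_{in}=\frac{1-\sqrt{2M/\varrho_0}}{1-\sqrt{2m/\varrho_0}}+O(\varrho_0^{-3/2}).
\label{eq:lapse}
\ee

By (\ref{eq:pg}), the PG time of the inner Schwarzschild metric has the value $\varrho_0+O(\sqrt{\varrho_0})$ on this slice. On the horizon it differs from $\hat v$ by a constant. By (\ref{eq:edges}), the slice therefore meets the horizon at $v=\varrho_0+O(\sqrt{\varrho_0})$. The Visser and null definitions of \cite{pkn} both equal $\sigma_{in}/4m$ there, so
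\be
\kappa_V=\kappa_{null}=\frac1{4m}\left[1-\frac{\sqrt{2M}-\sqrt{2m}}{\sqrt v}+O\!\left(\frac1v\right)\right].
\label{eq:ratepg}
\ee
The thin shell formula quoted in \cite{pkn} contains $2M/r$, whereas (\ref{eq:lapse}) contains its square root. The square root offers an explanation of the slow convergence reported there. Comparison with (\ref{eq:ratenew}) shows that this slow rate is a feature of PG time, and is not forced by non-locality.

\section{Summary and Conclusion}

We have constructed a surface gravity that meets criteria 1, 2 and 4 of \cite{pkn} with no assumption of symmetry. Table \ref{table} compares it with the definitions studied there. It needs neither a slicing nor a choice of marginally trapped tube through the surface, and its Killing limit covers rotating black holes with arbitrary exterior matter. Any trial scaling of either null normal gives upper and lower bounds on it, by (\ref{eq:minimax}) and (\ref{eq:average}).

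\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Name & Symmetry & Slicing & Local & Killing limit & Zero for extremal\\
\hline\hline
Visser & spherical & PG & No & static & No\\
Hayward & spherical & none & Yes & No & Yes\\
PG & spherical & PG & No & static & No\\
Nielsen-Visser & spherical & PG & Yes & No & No\\
Null & spherical & PG & No & static & Yes\\
\hline
$\kappa_*$ & none & none & No & static and rotating & Yes\\
\hline
\end{tabular}
\end{center}
\caption{The five definitions compared in \cite{pkn} and the definition (\ref{eq:def}). The columns ``Symmetry'' and ``Slicing'' list what each definition requires.}
\label{table}
\end{table}

The construction has limits. Like the Collins expression it needs $\theta_n<0$. It refers to an asymptotic rest frame, so a black hole that moves in that frame need not be assigned its rest value. The uniqueness in part (b) is relative to the clock $T$, and we do not claim that the three criteria alone single out $\kappa_*$. Finally, all of our results are classical. Whether $\kappa_*/2\pi$ governs the quantum emission of a rapidly evolving horizon remains open.

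\end{document}
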